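# Multidimensional Kramers escape rate in overdamped systems with the power-law distribution

Claude

*Autonomous unpublished manuscript*

**Abstract:** Escape from a potential well is studied for overdamped systems with the power-law κ-distribution in any dimension n ≥ 2. For κ > 0, the flux through a parabolic saddle is found exactly in confocal coordinates. It gives a Kramers rate whose prefactor contains a ratio of two hyperelliptic integrals of the saddle curvatures. For general smooth wells, we prove that this rate gives both the decay rate and the inverse mean first passage time, with a relative error of first order in the noise strength at the barrier top. The bound is uniform from the Arrhenius regime to the threshold at which escape stops. For fixed −2/n < κ < 0, we obtain the exact low-temperature decay rate and show that the barrier height and the curvatures do not determine it.

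## 1. Introduction

Kramers' theory [1] expresses the rate of thermal escape through the barrier height and the curvatures of the potential. Its multidimensional form [2] has been proved for overdamped systems by potential theory [3] and by spectral methods [4]. It has since been extended to degenerate saddles [5] and, recently, to non-Gibbsian drifts [6]. In all these works the noise is weak throughout the well, and the rate has the Arrhenius form.

Systems away from equilibrium often show power-law distributions instead. A stochastic model for them was given by Du [7]. For an overdamped particle of mass $m$ and friction coefficient $\gamma$ in a potential $U(x)$, $x\in\mathbb R^n$, the Smoluchowski equation is

$$m\gamma\,\partial_tP=\nabla\cdot(P\nabla U+D\nabla P).\tag{1}$$

If the diffusion coefficient obeys the generalized fluctuation-dissipation relation

$$D(x)=\beta^{-1}[1-\kappa\beta U(x)],\tag{2}$$

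the stationary solution is proportional to the κ-distribution

$$\rho(x)=[1-\kappa\beta U(x)]_+^{1/\kappa}.\tag{3}$$

Zhou and Du [8] treated this model for $n=1$. With the well bottom at $U=0$, a barrier $\Delta U$, and harmonic approximations of the well and the barrier, they obtained

$$k=\Big(1+\frac\kappa2\Big)\frac{\omega_{\min}\omega_{\max}}{2\pi m\gamma}(1-\kappa\beta\Delta U)^{1/\kappa+1/2}.\tag{4}$$

Other damping regimes [9] and a nonlinear diffusion equation [10] have also been studied in one dimension.

Multidimensional power-law rates have appeared in the theory of stochastic gradient descent, where the noise grows with the energy, corresponding to $\kappa<0$. Meng et al. [11] extended Eq. (4) by assuming that the current follows a most probable path. Mori et al. [12], under a similar assumption and for weak noise, found that the exponent depends on the dimension. To our knowledge, neither the exact multidimensional prefactor at finite κ nor a bound on its error has been given. The difficulty is that a power of a sum does not factorize. The reaction coordinate therefore stays coupled to the transverse coordinates, even at an exactly parabolic saddle.

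We work with the mean first passage time (MFPT) $\tau(x)$ to the boundary of a domain Ω. It satisfies

$$L\tau=-1,\qquad \tau|_{\partial\Omega}=0,\qquad L=(m\gamma\rho)^{-1}\nabla\cdot(D\rho\nabla).\tag{5}$$

The escape rate $k$ is the lowest eigenvalue of $-L$ with the same boundary condition. The absorbing boundary will lie beyond the saddles, so no recrossing factor 1/2 is needed.

In Section 2, we solve the parabolic saddle and state the escape rate with its error. In Section 3, we prove the error bound. In Section 4, the rate is compared with earlier formulas and negative κ is treated. Section 5 contains the conclusion.

## 2. The multidimensional escape rate with the power-law distribution

### 2.1 The general expression of the escape rate

Let $n\ge2$ and let $U$ be smooth. The well $W$ is a bounded connected component of $\{U<\Delta U\}$. We make two assumptions.

(i) The minimum of $U$ in $W$ is zero. It is attained at a single point $x_0$, with positive definite Hessian $H_0$.

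(ii) The critical points on $\partial W$ are one or finitely many saddles $z$. Each Hessian $H_z$ has eigenvalues $-\lambda_1<0<\lambda_2,\dots,\lambda_n$, which may depend on $z$. Only one of the two local components of $\{U<\Delta U\}$ at $z$ lies in $W$.

Other critical points inside $W$ are allowed. The domain Ω is any sufficiently small, fixed open neighbourhood of $\overline W$; the smallness is specified in Section 3.1. We put $T=1/\beta$, and take $m\gamma=1$ except in the final formulas.

Until Section 4.2, we assume $0<\kappa\le\kappa_0$, with $\kappa_0$ arbitrary but fixed. We also assume $\kappa\beta\Delta U<1$, since otherwise the particle cannot cross the barrier. Define

$$V=\Delta U-U,\quad a=1+\frac1\kappa,\quad D_b=T-\kappa\Delta U,\quad \varepsilon=\frac{D_b}{1+\kappa},\quad d=\varepsilon+\frac Va=\frac{D}{1+\kappa}.\tag{6}$$

Then $a\ge a_0=1+1/\kappa_0>1$. The small parameter is ε, which measures the noise at the barrier top. The temperature need not be small.

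Dividing $D\rho$ and $\rho$ by their values at the barrier top gives the weights

$$w=(d/\varepsilon)_+^{a},\qquad r=(d/\varepsilon)_+^{a-1}.\tag{7}$$

Write $\mathcal E(f,g)=\int_\Omega w\nabla f\cdot\nabla g$, $\mathcal E(f)=\mathcal E(f,f)$ and $\|f\|^2=\int_\Omega rf^2$. Then

$$k=D_b\inf_f\frac{\mathcal E(f)}{\|f\|^2},\qquad D_b\,\mathcal E(\tau,f)=\int_\Omega rf,\tag{8}$$

where $f$ ranges over the closure of $C_c^\infty(\Omega\cap\{d>0\})$.

No condition is needed at $d=0$. Cutting a Lipschitz function off in the layer $0<d<\delta$ costs an energy $O(\delta^{a-1})$, which tends to zero. The cutoff surface thus has zero capacity, and the particle does not reach it.

### 2.2 The exact flux through a parabolic saddle

Take $V=\frac12(\lambda_1y_1^2-\sum_j\lambda_jy_j^2)$, with the well on the side $y_1<0$. Sums and products over $j$ run from 2 to $n$. With $\alpha_i=2a\varepsilon/\lambda_i$ for $1\le i\le n$,

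$$w=\Big(1+\frac{y_1^2}{\alpha_1}-\sum_j\frac{y_j^2}{\alpha_j}\Big)_+^a.\tag{9}$$

The accessible region is a neck bounded by a hyperboloid. Confocal coordinates are the classical tool for a neck of uniform conductivity [13], and we show that they also separate the weight (9). Put $b_j^2=\alpha_1+\alpha_j$ and

$$y_1=s\,\omega(u),\quad y_j=c_j(s)u_j,\qquad \omega=\Big(1-\sum_j\frac{u_j^2}{b_j^2}\Big)^{1/2},\quad c_j=\Big(1+\frac{s^2}{b_j^2}\Big)^{1/2}.\tag{10}$$

Substitution gives

$$1+\frac{y_1^2}{\alpha_1}-\sum_j\frac{y_j^2}{\alpha_j}=\Big(1+\frac{s^2}{\alpha_1}\Big)\sigma(u),\qquad \sigma=1-\sum_j\frac{u_j^2}{\alpha_j},\qquad |y|^2=s^2+|u|^2.\tag{11}$$

For $y_1\neq0$, the number $s^2$ is the unique positive root of $y_1^2/s^2+\sum_jy_j^2/(b_j^2+s^2)=1$, and $s$ has the sign of $y_1$. For $y_1=0$ we have $s=0$. Hence Eq. (10) maps $\mathbb R\times\{\sigma>0\}$ one-to-one onto the neck.

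Differentiation gives $\partial_sy\cdot\partial_{u_j}y=0$ and

$$\ell^2\equiv|\partial_sy|^2=\omega^2+\sum_j\frac{u_j^2}{b_j^2}\frac{s^2}{b_j^2+s^2},\qquad \nabla s=\frac{\partial_sy}{\ell^2},\qquad dy=\frac{\ell^2}{\omega}\prod_jc_j\,ds\,du.\tag{12}$$

In the neck, $\min_jq_j\le\omega^2\le\ell^2\le1$, where $q_j=\alpha_1/b_j^2=\lambda_j/(\lambda_1+\lambda_j)$. Now define

$$\psi_1=\Big(1+\frac{s^2}{\alpha_1}\Big)^a,\quad \psi=\psi_1\prod_jc_j,\quad \mathcal R=\int_{-\infty}^\infty\frac{ds}{\psi},\quad h_0=\frac1{\mathcal R}\int_s^\infty\frac{ds'}{\psi(s')}.\tag{13}$$

The function $h_0$ falls from 1 to 0 along the neck. For every compactly supported $g$, Eqs. (11) and (12) give

$$\int w\nabla h_0\cdot\nabla g\,dy=-\frac1{\mathcal R}\int\frac{\sigma^a}{\omega}\,\partial_sg\,ds\,du=0.\tag{14}$$

So $\rho h_0$ is an exact current-carrying stationary solution of Eq. (1). Its energy is distributed as a product measure,

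$$d\mu\equiv w|\nabla h_0|^2dy=\frac1{\mathcal R^2}\,\frac{ds}{\psi(s)}\,\frac{\sigma^a\,du}{\omega},\tag{15}$$

whose total mass $\mathcal C_z$ is the conductance of the saddle.

To evaluate it, introduce

$$I_a=\int_{-\infty}^\infty(1+\theta^2)^{-a}\prod_j(1+q_j\theta^2)^{-1/2}\,d\theta,\tag{16}$$

which is Carlson's R-function up to a beta-function factor [14]. We have $\mathcal R=\sqrt{\alpha_1}\,I_a$ and $\int\sigma^a\omega^{-1}du=F\prod_j\sqrt{\alpha_j}$, where

$$F=\int_{|v|<1}(1-|v|^2)^a\Big[1-\sum_j(1-q_j)v_j^2\Big]^{-1/2}dv.$$

Consider the auxiliary integral

$$J=\int_0^\infty d\xi\int_{\mathbb R^{n-1}}dp\;\xi^ae^{-\xi-|p|^2}\Big(\xi+\sum_jq_jp_j^2\Big)^{-1/2}.$$

The substitution $p=\sqrt\varrho\,v$, $\xi=\varrho(1-|v|^2)$ gives $J=\Gamma(a+n/2)F$. Inserting instead $X^{-1/2}=\pi^{-1/2}\int e^{-\theta^2X}d\theta$ gives $J=\pi^{n/2-1}\Gamma(a+1)I_{a+1}$. Therefore

$$\mathcal C_z=(2\pi a\varepsilon)^{n/2-1}\frac{\lambda_1}{\sqrt{|\det H_z|}}\,\frac{\Gamma(a+1)}{\Gamma(a+n/2)}\,\frac{I_{a+1}}{I_a}.\tag{17}$$

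### 2.3 The Kramers escape rate

Let $\mathcal C=\sum_z\mathcal C_z$ and $Z=\int_Wr$. The ratio of flux to population is $k_\kappa=D_b\mathcal C/Z$. To put it in Kramers' form, we introduce the population of the well and its harmonic approximation,

$$Z_W=\int_W\rho\,dx,\qquad Z_h=\Big(\frac{2\pi}{\kappa\beta}\Big)^{n/2}\frac{\Gamma(a)}{\Gamma(a+n/2)\sqrt{\det H_0}}.\tag{18}$$

Using $a\varepsilon=D_b/\kappa$ and $Z_W=(\beta D_b)^{1/\kappa}Z$, we obtain

$$\boxed{\,k_\kappa=\frac{Z_h}{Z_W}\sum_z\Lambda_z\,\frac{\lambda_1}{2\pi m\gamma}\sqrt{\frac{\det H_0}{|\det H_z|}}\;(1-\kappa\beta\Delta U)^{\frac1\kappa+\frac n2},\qquad \Lambda_z=(1+\kappa)\frac{I_{a+1}}{I_a}\,}\tag{19}$$

The main result is that Eq. (19) is asymptotically exact, in the following sense.

*Fix $U$, Ω, $\kappa_0$ and a compact set $B\subset W$. There are constants $C$ and $\varepsilon_0>0$ such that, for all κ and β with $0<\kappa\le\kappa_0$ and $0<\varepsilon\le\varepsilon_0$,*

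$$\Big|\frac k{k_\kappa}-1\Big|\le C\varepsilon,\qquad \sup_{x\in B}|k_\kappa\tau(x)-1|\le C\varepsilon.\tag{20}$$

*If the initial density is $\rho/Z_W$ in $W$, the survival probability $Q(t)$ satisfies*

$$\sup_{t\ge0}|Q(t)-e^{-kt}|\le C\sqrt\varepsilon.\tag{21}$$

## 3. Estimation of the finite barrier effect

We now prove Eqs. (20) and (21). As in the Boltzmann case [3, 4], we build a trial function from the local solution. The estimates differ because the density has no Laplace concentration at fixed κ, and because the diffusion degenerates close to the saddle.

Below, the positive constants $c$ and $C$ are independent of κ and β. We often use two facts: $(1+x/a)_+^a\le e^x$ for all real $x$, and $(1+x/a)^a$ increases with $a$ for $x\ge0$.

### 3.1 A Hardy inequality near the rim of the well

We use the standard vector-field argument, which is related to the Lyapunov-function method of Ref. [15]. Let $\mathcal N$ be a compact neighbourhood of $\partial W$ whose only critical points are the saddles.

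Near each saddle, in its principal axes, take $Y=(x_1,-x_2/n,\dots,-x_n/n)$. Elsewhere take $Y=\nabla V$, and join these fields by a partition of unity. Then $Y\cdot\nabla V\ge c|Y|^2$ on $\mathcal N$. The field vanishes only at the saddles, and near them $\nabla\cdot Y=1/n$.

Expanding $\int w|\nabla g+\vartheta gY/d|^2\ge0$ and integrating by parts gives

$$\varepsilon\mathcal E(g)\ge\vartheta\int rg^2\Big[\nabla\cdot Y+\frac{(1-1/a)Y\cdot\nabla V-\vartheta|Y|^2}{d}\Big].$$

For a small fixed $\vartheta>0$, the bracket is at least $\nabla\cdot Y+\vartheta|Y|^2/d$. If $\eta_0\le\Delta U/2$ is small enough, this is at least $1/n$ at every point of $\mathcal N$ where $0<d\le2\eta_0$.

Decrease $\eta_0$ so that $\{x\in W:V\le\eta_0\}\subset\mathcal N$. Our requirement on Ω is that $\overline\Omega\setminus W\subset\mathcal N\cap\{V<\eta_0\}$. For $\varepsilon\le\eta_0$ we then have

$$\|g\|^2\le C\varepsilon\,\mathcal E(g)\qquad\text{if }g=0\text{ on }\{x\in W:V>\eta_0\}.\tag{22}$$

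### 3.2 The trial function

We first need three bounds on the parabolic solution.

Since $c(1+s^2/\varepsilon)^{a_0+1/2}\le\psi\le e^{Cs^2/\varepsilon}$, the resistance $\mathcal R$ is of order $\sqrt\varepsilon$. Also $\sigma^a\le e^{-c|u|^2/\varepsilon}$, while $\sigma^a\ge c$ for $|u|\le c\sqrt\varepsilon$. As $2a_0+1>3$, Eqs. (11) and (15) yield the first two bounds,

$$c\,\varepsilon^{n/2-1}\le\mathcal C_z\le C\varepsilon^{n/2-1}\le C,\qquad \int|y|^2d\mu\le C\varepsilon\,\mathcal C_z.\tag{23}$$

For $s'\ge s\ge0$, Bernoulli's inequality gives $\psi(s')/\psi(s)\ge1+a(s'-s)^2/(\alpha_1+s^2)$. Integrating over $s'$ and using symmetry, we find for bounded $y$ that

$$|h_0-1_{y_1<0}|\le\frac{C(1+s^2/\alpha_1)^{1/2}}{\psi(s)}\le C|\nabla h_0|.\tag{24}$$

By the Morse lemma, each saddle has a chart $|y|\le2R$ in which $V$ is exactly the quadratic form of Section 2.2. We take the charts disjoint, contained in Ω, and isometric at $y=0$. In a chart, the energy is $\int w\,A\nabla f\cdot\nabla g\,dy$, with

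$$A=\mathbb 1+A_1(y)+O(|y|^2),\qquad A_1\text{ linear in }y.$$

Remove the balls $|y|<R$ from $\{V\ge0\}\cap\overline\Omega$. What remains is the disjoint union of two compact sets, the part in $\overline W$ and the rest. Choose a smooth function $S$, with $0\le S\le1$, that equals 1 near the first set and 0 near the second set and near $\partial\Omega$.

By compactness, there is an $\eta_1>0$ with the following property. Outside the balls, wherever $V\ge-\eta_1$, we have $\nabla S=0$, and in the charts $S=1_{y_1<0}$. Where $V<-\eta_1$, we have $w\le e^{-\eta_1/\varepsilon}$.

Let ζ be a smooth cutoff equal to 1 for $|y|\le R$ and supported in $|y|<2R$. The trial function is

$$h=\zeta h_0+(1-\zeta)S.$$

*Its energy.* In the shell $\Sigma=\{R\le|y|\le2R\}$, Eq. (24) gives

$$|\nabla h|\le C|\nabla h_0|+C\,1_{V<-\eta_1}.\tag{25}$$

By Eq. (23), the energy outside the balls $|y|<R$ is therefore $O(\varepsilon\mathcal C)$. Inside them, the $A_1$ term integrates to zero, because $w$ and $\nabla h_0$ are even under $y\to-y$. The remaining correction is bounded by $C\int|y|^2d\mu$. Hence

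$$\mathcal E(h)=\mathcal C\,[1+O(\varepsilon)].\tag{26}$$

*Its mass.* Restricting the integral $Z$ to $\{V\ge\Delta U/2\}$ shows that $Z\ge c\varepsilon^{1-a_0}$, and that $Z\ge c/\varepsilon$ if $a\ge2$. It also shows that $\int_\Omega r\le CZ$.

On $\{V\le0\}$ we have $r\le e^{-c|V|/\varepsilon}$. For small $x$, the volume of $\{-x\le V\le0\}$ in Ω is at most $Cx\ln(1/x)$. This region therefore has mass at most $C\varepsilon\ln(1/\varepsilon)\le C\varepsilon Z$.

On $\{V>0\}$, the function $h-1_W$ vanishes outside the charts. Inside them, $|y|\le C|s|$ and $r\le(1+s^2/\alpha_1)^{a-1}$, so Eq. (24) gives

$$r|h-1_W|\le C(1+s^2/b_2^2)^{-1}.$$

The integral of this bound is at most $C\varepsilon\ln(1/\varepsilon)$ if $a\le2$, and at most $C$ if $a\ge2$. In both cases,

$$\int_\Omega r|h-1_W|\le C\varepsilon Z.\tag{27}$$

### 3.3 The deviations from the trial function

Let $K=\{x\in W:V\ge\eta\}$. We fix $\eta\le\eta_0/2$ small compared with $R^2$, and small enough that $B$ lies in the interior of $K$. The set $K$ has a smooth boundary. It is connected, because the gradient flow retracts $W$ onto it.

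Put $w_\eta=(1+\eta/a\varepsilon)^a$. For every fixed $p\ge0$,

$$T^{-p}/w_\eta\le C\varepsilon^{a_0}.\tag{28}$$

Indeed, if $a\le a_0+p$, then $T\ge\kappa\Delta U\ge c$ and $w_\eta\ge c\varepsilon^{-a_0}$. Otherwise $w_\eta\ge c\varepsilon^{-a_0-p}$ and $T\ge\varepsilon$. Note also that $T=(1+\kappa)(\varepsilon+\Delta U/a)\le C$.

On $K$, the function $h$ differs from 1 only in the charts, at points with $|y|\ge c$. Eqs. (23) and (24) thus give

$$\int_K(h-1)^2\le C\varepsilon\,\mathcal C/w_\eta.\tag{29}$$

In particular $\int_Kh>0$, so every admissible function can be written as

$$f=Mh+g,\qquad M\text{ constant},\qquad \int_Kg\,dx=0.$$

We need two estimates for such $g$.

*The norm of $g$.* The ordinary Poincaré inequality on $K$ gives

$$\int_Kg^2\le C\,\mathcal E(g)/w_\eta.\tag{30}$$

Let χ be a cutoff supported in $K$ and equal to 1 on $\{x\in W:V\ge2\eta\}$. Apply Eq. (22) to $(1-\chi)g$, and bound the term containing $\nabla\chi$ by Eq. (30). This gives

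$$\int_{\Omega\setminus K}rg^2\le C\varepsilon\,\frac{w_{2\eta}}{w_\eta}\,\mathcal E(g).\tag{31}$$

We have $\varepsilon w_{2\eta}\le Cr(x_0)$. We also have $r(x_0)\le CT^{-n/2}Z$, because $\rho\ge c$ within a distance $c\sqrt T$ of $x_0$. Eqs. (28), (30) and (31) therefore yield

$$\|g\|^2\le C\varepsilon^{a_0}Z\,\mathcal E(g).\tag{32}$$

*The coupling of $g$ to $h$.* In a chart,

$$|A\nabla h-\zeta\nabla h_0|\le C|y||\nabla h_0|+C\,1_{V<-\eta_1}.$$

Outside the charts, $\nabla h$ vanishes unless $V<-\eta_1$. By Eq. (23) and the Cauchy–Schwarz inequality, $\mathcal E(h,g)$ differs from $\sum_z\int\zeta w\nabla h_0\cdot\nabla g\,dy$ by at most $C[\varepsilon\mathcal C\,\mathcal E(g)]^{1/2}$. By Eq. (14), each term of this sum equals

$$X=-\int_\Sigma g\,w\nabla h_0\cdot\nabla\zeta\,dy.$$

Let $w_*=\min(w,w_{2\eta})$. Since $w\le Cr/\varepsilon$, Eqs. (30) and (31) give $\int w_*g^2\le C(w_{2\eta}/w_\eta)\mathcal E(g)$. The Cauchy–Schwarz inequality with weight $w_*$ then gives

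$$X^2\le\frac{C\,\mathcal E(g)}{w_\eta}\int_\Sigma(w_{2\eta}+w)\,d\mu.\tag{33}$$

At each point of Σ, either $|s|\ge R/2$ or $|u|\ge R/2$. In the first region, both $w$ and $w_{2\eta}$ are at most $\psi_1(s)$, provided $\eta\le\lambda_1R^2/16$. By Eq. (15), this region contributes to the integral at most

$$C\mathcal C\,\varepsilon^{-1/2}(1+R^2/4b_2^2)^{-1/2}\le C\mathcal C\min(\varepsilon^{-1/2},a^{1/2})\le C\mathcal C\,T^{-1/2}.$$

The second region contributes at most $C\mathcal C(e^{2\eta/\varepsilon}+\varepsilon^{-1/2})e^{-cR^2/\varepsilon}$. This is at most $C\mathcal C$, because η is small compared with $R^2$. Using Eq. (28), we conclude that

$$\mathcal E(h,g)^2\le C\varepsilon\,\mathcal C\,\mathcal E(g).\tag{34}$$

### 3.4 The escape rate and the MFPT

Taking $f=h$ in Eq. (8), and using Eqs. (26) and (27), gives $k\le(1+C\varepsilon)k_\kappa$. For a general $f=Mh+g$, Eqs. (32) and (34) give

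$$\mathcal E(f)\ge(1-C\varepsilon)M^2\mathcal C+\tfrac12\mathcal E(g),$$

$$\|f\|^2\le(1+\varepsilon)M^2\|h\|^2+(1+\varepsilon^{-1})\|g\|^2\le(1+C\varepsilon)M^2Z+C\varepsilon^{a_0-1}Z\,\mathcal E(g).$$

Since $\mathcal C\varepsilon^{a_0-1}\to0$, it follows that $k\ge(1-C\varepsilon)k_\kappa$. This proves the first bound in Eq. (20).

For the MFPT, write $\tau=Mh+g$. Testing the second equation in (8) with $g$, and using $\int_\Omega r\le CZ$ with Eqs. (32) and (34), gives

$$\mathcal E(g)^{1/2}\le C(\varepsilon\mathcal C)^{1/2}\big(|M|+k_\kappa^{-1}\big).$$

Testing it with $h$ gives

$$M\,\mathcal E(h)+\mathcal E(h,g)=\mathcal C\,k_\kappa^{-1}[1+O(\varepsilon)].$$

Hence $M=k_\kappa^{-1}[1+O(\varepsilon)]$. By Eqs. (29) and (30),

$$\int_K(\tau-M)^2\le C\varepsilon\,k_\kappa^{-2}/w_\eta.$$

On $K$ we have $cT\le D\le T$, and Eq. (5) reads $D\nabla^2\tau-(1+\kappa)\nabla U\cdot\nabla\tau=-1$. After division by $D$ and rescaling of a ball of radius $cT$ to unit size, this is the Poisson equation with a bounded drift. The interior estimate for such equations (Theorem 8.17 of Ref. [16]) gives, for $x\in B$,

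$$|\tau(x)-M|\le CT^{-n/2}\Big[\int_K(\tau-M)^2\Big]^{1/2}+CT\le C\varepsilon/k_\kappa.$$

The last step uses Eq. (28) and $k_\kappa\le C\varepsilon$. This proves the second bound in Eq. (20).

Finally, Eq. (32) holds on a subspace of codimension one. By the min-max principle, $k$ is a simple eigenvalue and the rest of the spectrum lies above $ck/\varepsilon^{a_0}$.

The Rayleigh quotient of $h$ is $k[1+O(\varepsilon)]$, so the normalized ground state is $\varphi=h/\|h\|+O(\sqrt\varepsilon)$ in norm. By Eq. (27), $\langle1_W,\varphi\rangle\langle\varphi,1\rangle=Z[1+O(\sqrt\varepsilon)]$, and the part of $1_W$ orthogonal to φ has norm $O(\sqrt{\varepsilon Z})$. Inserting these in $Q(t)=\langle1_W,e^{tL}1\rangle/Z$, with $\|1\|^2\le CZ$, gives Eq. (21).

## 4. Comparison of the results with earlier rate formulas

### 4.1 Positive κ

For $n=1$, the product in Eq. (16) is empty and $\Lambda=1+\kappa/2$. With a harmonic well, Eq. (19) then reduces to Eq. (4). In the limit $\kappa\to0$ we have $\Lambda_z\to1$, and the Kramers–Langer rate [2, 3] is recovered, with $Z_h/Z_W=1+O(T)$.

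At fixed $\kappa>0$, three features go beyond Eq. (4).

First, the rate vanishes at the threshold $\kappa\beta\Delta U=1$ with the exponent $1/\kappa+n/2$. Each transverse direction adds 1/2, because the neck closes in that direction.

Second, the harmonic approximation of the well does not become exact. At the threshold, $Z_W\to\int_W(1-U/\Delta U)^{1/\kappa}dx$, which depends on the whole well. The factor $Z_h/Z_W$ must therefore be kept.

Third, the saddle curvatures enter through $\Lambda_z$, and not only through $\lambda_1$ and the determinant. The ratio $I_{a+1}/I_a$ is the mean of $(1+\theta^2)^{-1}$ under the weight in Eq. (16). Its derivative in $q_j$ is the covariance of two decreasing functions of $\theta^2$, and so is positive. Evaluating it at all $q_j=0$ and at all $q_j=1$ gives the sharp bounds

$$1+\frac\kappa2<\Lambda_z<\frac{(1+\kappa)(2+n\kappa)}{2+(n+1)\kappa}.\tag{35}$$

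The lower value is approached for soft transverse modes, and the upper value for stiff ones.

The usual ansatz, in which $h_0$ depends on $y_1$ alone, has a cross-sectional weight proportional to $(1+y_1^2/\alpha_1)^{a+(n-1)/2}$. It gives exactly the upper value in Eq. (35). It therefore overestimates the rate at every saddle, by a factor that persists as $\varepsilon\to0$.

As an example, take $n=3$, $\kappa=1$ and $\lambda_2=\lambda_3$. The integrals are elementary, and

$$\Lambda=\frac{3+9p+8p^2}{2(1+p)(1+2p)},\qquad p=\sqrt{\frac{\lambda_2}{\lambda_1+\lambda_2}},\tag{36}$$

which rises from 3/2 to 5/3.

### 4.2 Negative κ

For fixed $\kappa=-1/\nu<0$, the noise at the barrier stays finite as $T\to0$. Assume $\nu>n/2$, place $x_0$ at the origin, and put $\delta=\nu T$. Then

$$\nu k=\inf_{f\in H_0^1(\Omega)}\frac{\int(\delta+U)^{1-\nu}|\nabla f|^2}{\int(\delta+U)^{-\nu}f^2}.\tag{37}$$

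Rescaling $x$ by $\sqrt\delta$ gives, as $\delta\to0$,

$$Z_\delta\equiv\int_\Omega(\delta+U)^{-\nu}\sim\frac{(2\pi)^{n/2}\,\Gamma(\nu-n/2)}{\Gamma(\nu)\sqrt{\det H_0}}\;\delta^{n/2-\nu}\to\infty.$$

Define

$$\mathcal G=\inf\Big\{\int_\Omega U^{1-\nu}|\nabla f|^2:\ f\in H_0^1(\Omega),\ f=1\text{ near }0\Big\}.$$

Using these functions in Eq. (37) gives $\limsup\nu kZ_\delta\le\mathcal G$.

For the converse, we use the Hardy–Poincaré inequality (Theorem 2 of Ref. [17]). It states that, for $n\ge2$ and $\nu>n/2$,

$$\int_{\mathbb R^n}(\delta+|x|^2)^{-\nu}(f-\bar f)^2\le C\int_{\mathbb R^n}(\delta+|x|^2)^{1-\nu}|\nabla f|^2,$$

where $\bar f$ is the mean under the left-hand weight and $C$ is independent of δ.

Let $f_\delta\ge0$ minimize Eq. (37), with the denominator normalized to $Z_\delta$, and extend it by zero. Its energy $\nu kZ_\delta$ is bounded. Since $U$ is comparable to $|x|^2$ on Ω, the integral $\int_\Omega(\delta+U)^{-\nu}(f_\delta-\bar f_\delta)^2$ is also bounded. As $Z_\delta\to\infty$, this forces $\bar f_\delta\to1$.

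Along a suitable subsequence, $f_\delta$ has a weak limit $f$ in $H_0^1(\Omega)$. By lower semicontinuity,

$$\int U^{1-\nu}|\nabla f|^2\le\liminf\nu kZ_\delta,\qquad \int U^{-\nu}(f-1)^2<\infty.$$

Cut $f-1$ off inside a ball of radius $\varrho$ about the origin. The term containing the gradient of the cutoff has energy at most $C\int_{|x|<\varrho}U^{-\nu}(f-1)^2$, which tends to zero. Hence $\mathcal G\le\int U^{1-\nu}|\nabla f|^2$, and $\nu kZ_\delta\to\mathcal G$. Moreover $\mathcal G>0$, because $\int U^{-\nu}=\infty$ excludes $f\equiv0$. Thus, as $T\to0$,

$$k\sim\frac{\mathcal G}{\nu\,m\gamma}\,\frac{\Gamma(\nu)\sqrt{\det H_0}}{(2\pi)^{n/2}\,\Gamma(\nu-n/2)}\,(\nu T)^{\nu-n/2}.\tag{38}$$

The exponent $\nu-n/2$ has the dimension dependence found in Ref. [12]. It replaces the value $\nu-1/2$ that the formula of Ref. [11] gives for isotropic noise.

The amplitude is not local. Raise $U$ slightly in a small ball, away from $x_0$ and $\partial W$, in which $\nabla f$ is not identically zero. Since $\nu>1$, this strictly lowers $\mathcal G$, while $\Delta U$, $H_0$ and all $H_z$ are unchanged. No formula built only from these quantities can therefore be asymptotically exact for all potentials at fixed negative κ in this range.

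## 5. Conclusion

For the power-law distribution, the current through a saddle does not separate into independent normal modes. For $\kappa>0$ it does separate in confocal coordinates, and this gives the multidimensional escape rate, Eq. (19). We proved that this rate equals the decay rate and the inverse MFPT up to a relative error $O(\varepsilon)$, and that the escape time is asymptotically exponential. The result covers anharmonic wells and several saddles, uniformly for $0<\kappa\le\kappa_0$.

For fixed $-2/n<\kappa<0$, the low-temperature decay rate is given by Eq. (38), in which a capacity of the whole potential takes the place of the saddle curvatures.

The error constants depend on the potential and were not evaluated. Inertia and non-gradient forces remain to be treated in many dimensions.
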